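\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\bbD}{\mathbb{D}}
\newcommand{\Dist}{\mathbb{D}\mathbf{ist}}
\newcommand{\Mod}{\mathbb{M}\mathbf{od}}
\newcommand{\calDist}{\mathcal{D}\mathit{ist}}
\newcommand{\calMod}{\mathcal{M}\mathit{od}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Pro}{\operatorname{Pro}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\op}{^{\mathit{op}}}
\newcommand{\hto}{\nrightarrow}
\newcommand{\iso}{\cong}
\newcommand{\maps}{\colon}
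\newcommand{\sh}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{egs}[thm]{Examples}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title{Embedding theorems for framed bicategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Framed bicategories were designed for examples, such as enriched categories, bimodules, and parametrized spectra, which are not made of ordinary categories and set-valued distributors. We show that every small framed bicategory, and every small virtual equipment, nevertheless embeds in the framed bicategory of ordinary categories and distributors. The embedding is bijective on 2-cells, preserves composition, base change, and internal homs, and creates adjoints, weighted limits, and pointwise Kan extensions. Hence any universal statement about these notions which is true for ordinary categories is also true for enriched categories, internal categories, and $\infty$-categories.

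We then prove a companion theorem for rings and bimodules. In particular, every small abelian monoidal category with right exact tensor product and enough flat objects has a full, exact, strong monoidal embedding into the bimodules over a ring. The flatness hypothesis cannot be omitted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

There are two ways to prove a statement about all models of a system of axioms. One can argue from the axioms, or one can show that every model sits inside a familiar one and argue there. For abelian categories the second way is supplied by the Freyd--Mitchell theorem~\cite{mitchell}, which justifies chasing elements in categories whose objects have none.

Shulman's framed bicategories~\cite{shulman}, a double-categorical form of Wood's proarrow equipments~\cite{wood}, are usually studied in the first way. The most elementary example is $\Dist$, which consists of small categories, functors, and set-valued distributors. But the axioms exist for the sake of the other examples: rings and bimodules, enriched categories, internal categories, and the parametrized spectra of~\cite{pht}. In their `virtual' form~\cite{cs} they also govern $\infty$-categories~\cite{rv}.

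In all these settings one can define adjunctions, duals, weighted limits, and Kan extensions. Much of formal category theory consists of taking a theorem about these notions for ordinary categories and looking for a proof which uses only the axioms. Must such a proof exist, or has some axiom been left out? There is reason for doubt. The ordinary proofs use elements, comma categories, and the reduction of weighted limits to conical ones, and these tools are already unavailable for enriched categories.

In this paper we show that, in the language of composition, base change, and internal homs, no universal axiom has been left out. Our main result, Theorem~\ref{thm:main}, says the following.

\begin{quote}
\emph{Every small framed bicategory embeds in $\Dist$ by a strong framed functor which is bijective on 2-cells, preserves all internal homs that exist, and creates adjoints, weighted limits and colimits, and pointwise Kan extensions.}
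\end{quote}

The target does not depend on the framed bicategory, and it involves no enrichment. Here are some consequences of the theorem and its proof.
\begin{enumerate}
\item There is a transfer principle (Theorem~\ref{thm:transfer}). A universal statement in this language which has been proved for ordinary categories, by any method at all, holds for enriched categories, internal categories, and $\infty$-categories. Equivalently, a counterexample in any of those settings yields one made of ordinary small categories.
\item The base change functors $f_!\dashv f^*\dashv f_*$ of any small frameable monoidal bifibration can be realized as ordinary restriction and Kan extension (Corollary~\ref{cor:monfib}). This applies to the \emph{derived} base change functors on parametrized spectra.
\item Identities between bicategorical traces can be checked on elements of coends of sets (Theorem~\ref{thm:shadow}).
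\end{enumerate}

The difficulty is that in $\Dist$, composition is a coend while homs are ends. It is easy to preserve composition by sending every 1-cell to a representable distributor. But this makes every 1-cell dualizable, which destroys the homs. Our solution is to give each distributor representing objects which are only valid \emph{relative to a finite set of other objects}. Each element of a coend, and each equation in an end, involves finitely many objects, so this is enough to compute both.

We state the main theorem in \S\ref{sec:framed} and prove it in \S\S\ref{sec:graded}--\ref{sec:vertical}. In \S\S\ref{sec:virtual}--\ref{sec:shadows} we extend it to virtual equipments and derive the consequences above. In \S\ref{sec:rings}, which is independent of the rest, we turn to the other basic example, rings and bimodules, and prove a Freyd--Mitchell theorem for bicategories and monoidal categories.

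The closest earlier results we know are Myers's embedding of an equipment into categories enriched in itself~\cite{myers}, the representation of residuated semigroups by binary relations due to Andr\'eka and Mikul\'as~\cite{am}, and Hai's embedding of abelian monoidal categories~\cite{hai}. Appendix~\ref{sec:other} compares our results with these and records what we have borrowed. Appendix~\ref{sec:epilogue} shows that several natural strengthenings of the main theorem are false.

\section{Framed bicategories and distributors}
\label{sec:framed}

We use the notation of~\cite{shulman}. A framed bicategory $\bbD$ has objects, vertical arrows $f\maps A\to B$, horizontal 1-cells $M\maps A\hto B$, and 2-cells, each of which has two vertical arrows as its frames. Horizontal composition $\odot$ is written in diagrammatic order and has units $U_A$. We suppress its associativity and unit constraints. A 2-cell whose frames are identities is \textbf{globular}, and the globular 2-cells form the horizontal bicategory $\calD$.

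Every 1-cell $M$ has restrictions $f^*Mg^*$, equipped with cartesian 2-cells to $M$. We choose them so that $1^*M1^*=M$. The \textbf{base change objects} of $f\maps A\to B$ are ${}_fB=f^*U_B$ and $B_f=U_Bf^*$. The horizontal composite of their two cartesian 2-cells is again cartesian~\cite[\S4]{shulman}. In other words, the induced globular 2-cell
\begin{equation}\label{eq:bco}
{}_fB\odot B_f\longrightarrow f^*U_Bf^*
\end{equation}
is invertible.

Given $M\maps B\hto C$ and $N\maps A\hto C$, a \textbf{hom} $M\rhd N\maps A\hto B$ is a 1-cell with a 2-cell $\ev\maps (M\rhd N)\odot M\to N$ which induces bijections
\[\calD(K,M\rhd N)\iso\calD(K\odot M,N).\]
The hom $N\lhd K$ is defined similarly by $\calD(M,N\lhd K)\iso\calD(K\odot M,N)$. A bicategory is \textbf{closed} if all homs of both kinds exist. The \textbf{mirror image} of a definition or argument is obtained by reversing horizontal composition, which interchanges $\rhd$ and $\lhd$.

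\begin{eg}
In $\Dist$, the objects are small categories, the vertical arrows are functors, and a 1-cell $A\hto B$ is a functor $A\op\times B\to\Set$. (This differs from the convention of~\cite{shulman} by passage to opposite categories.) A 2-cell with frames $f,g$ is a natural family of functions $M(x,y)\to N(fx,gy)$. We have
\begin{align*}
(M\odot N)(x,z)&=\textstyle\int^y M(x,y)\times N(y,z), & (f^*Mg^*)(x,y)&=M(fx,gy),\\
(M\rhd N)(x,y)&=\Nat\big(M(y,-),N(x,-)\big), & (N\lhd K)(y,z)&=\Nat\big(K(-,y),N(-,z)\big).
\end{align*}
We write $\calDist$ for the horizontal bicategory.
\end{eg}

A full subcategory is \textbf{Cauchy dense} if every object is a retract of one of its objects. We will use the standard fact that restriction to Cauchy dense subcategories is an equivalence on categories of distributors, and does not change ends or coends. In particular, it respects units, composites, and homs.

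\begin{thm}\label{thm:main}
Let $\bbD$ be a small framed bicategory. There is a strong framed functor $F\maps\bbD\to\Dist$ with the following properties.
\begin{enumerate}
\item $F$ is injective on objects and on vertical arrows.\label{m:inj}
\item For all $M,N,f,g$, it induces a bijection from the 2-cells $M\to N$ with frames $f,g$ to the 2-cells $FM\to FN$ with frames $Ff,Fg$.\label{m:full}
\item It preserves every hom, of either kind, which exists in $\bbD$.\label{m:hom}
\item If $FM\iso{}_h(FB)$ for some functor $h$, then $M\iso{}_gB$ for some vertical arrow $g$. If $FM\rhd FN$ or $FN\lhd FM$ is isomorphic to some ${}_h(FB)$, then the corresponding hom exists in $\bbD$ and is isomorphic to some ${}_gB$. The same statements hold for $(FB)_h$ and $B_g$.\label{m:rep}
\end{enumerate}
\end{thm}

To see what~\eqref{m:rep} is for, recall how category theory is done in a framed bicategory~\cite{wood}. An arrow $f\maps A\to B$ has right adjoint $g$ when ${}_fB\iso A_g$. A colimit of $d\maps A\to C$ weighted by $J\maps A\hto B$ is an arrow $c\maps B\to C$ with ${}_cC\iso{}_dC\lhd J$. A limit of $d$ weighted by $J\maps B\hto A$ is an arrow $l$ with $C_l\iso J\rhd C_d$. Pointwise Kan extensions are the cases in which $J$ is a base change object. Thus the theorem says that each of these exists in $\bbD$ exactly when it exists for the corresponding ordinary functors and distributors, and that it is then preserved by $F$.

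\section{Graded categories}
\label{sec:graded}

Until the end of \S\ref{sec:bicat} we ignore vertical arrows and fix a small closed bicategory $\calC$. We will build a functor $\calC\to\calDist$ from the following kind of data, a version of the graded categories of~\cite{wood-thesis}.

\begin{defn}
A \textbf{graded category} $\sX$ consists of the following.
\begin{itemize}
\item For each object $A$ of $\calC$, a set $X_A$ of \textbf{objects of type $A$}.
\item For $x\in X_A$ and $y\in X_B$, a functor $\calC(A,B)\to\Set$, written $M\mapsto M(x,y)$.
\item Associative products $M(x,y)\times N(y,z)\to(M\odot N)(x,z)$, natural in $M$ and $N$ and written $(m,n)\mapsto mn$, with units $1_x\in U_A(x,x)$.
\end{itemize}
Any set of objects of $\sX$ determines a \textbf{full subcategory}.
\end{defn}

A graded category determines a lax functor $G\maps\calC\to\calDist$ which preserves units. The category $GA$ has objects $X_A$ and hom-sets $U_A(x,y)$, and the distributor $GM$ is $(x,y)\mapsto M(x,y)$. The comparison maps for composites and homs are
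\begin{align}
\textstyle\int^y M(x,y)\times N(y,z)&\longrightarrow(M\odot N)(x,z), &(m,n)&\mapsto mn,\label{eq:comp}\\
(M\rhd N)(x,y)&\longrightarrow\Nat\big(M(y,-),N(x,-)\big), & k&\mapsto\big(m\mapsto\ev(km)\big),\label{eq:hom}
\end{align}
and the mirror image of~\eqref{eq:hom}.

We intend to make these maps bijective by adjoining objects to $\sX$, without changing any of the sets $M(x,y)$ already present. To adjoin an object we must say how it multiplies with the old ones. For ordinary categories, the data needed are those of an object of the Isbell envelope~\cite{isbell}.

\begin{defn}
A \textbf{couple} of type $B$ on $\sX$ consists of the following.
\begin{itemize}
\item Sets $P(x,N)$ for $x\in X_A$, functorial in $N\maps A\hto B$, with a natural, associative, and unital left action $K(x',x)\times P(x,N)\to P(x',K\odot N)$.
\item Sets $Q(L,z)$ for $z\in X_C$, functorial in $L\maps B\hto C$, with a right action of the same kind.
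\item Pairings $\langle-,-\rangle\maps P(x,N)\times Q(L,z)\to(N\odot L)(x,z)$, natural in $N$ and $L$, such that $\langle kp,qk'\rangle=k\langle p,q\rangle k'$.
\end{itemize}
\end{defn}

\begin{prop}\label{prop:adjoin}
Given a set of couples $w=(P_w,Q_w)$ on $\sX$, there is a graded category which contains $\sX$ as a full subcategory, has one new object for each $w$, and satisfies
\[N(x,w)=P_w(x,N)\qquad\text{and}\qquad L(w,z)=Q_w(L,z)\]
for $x,z$ in $\sX$. The given actions and pairings are instances of its product. If all the sets $P_w(x,N)$ are empty and $w$ has type $B$, then $\kappa\mapsto\kappa(1_w)$ is a bijection $\calC(U_B,E)\iso E(w,w)$ for every $E\maps B\hto B$.
\end{prop}

\begin{proof}
Regard each old object $y$ as the couple with $P_y(x,N)=N(x,y)$ and $Q_y(L,z)=L(y,z)$. For couples $c,c'$ and a 1-cell $E$ between their types, consider the triples $(q,p,\alpha)$ with
\[q\in Q_c(L,x),\qquad p\in P_{c'}(x,N),\qquad\alpha\maps L\odot N\to E,\]
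where $x$ is an old object. Let $E[c,c']$ be the quotient of this set by the relations
\[(\lambda(q),\nu(p),\alpha)\sim(q,p,\alpha\circ(\lambda\odot\nu))\qquad\text{and}\qquad(qk,p,\alpha)\sim(q,kp,\alpha),\]
for 2-cells $\lambda,\nu$ and elements $k$ of $\sX$. This is functorial in $E$. Define
\[[q,p,\alpha]\,[q',p',\alpha']=\big[q\langle p,q'\rangle,\;p',\;\alpha\odot\alpha'\big].\]
This respects the first relation by naturality, and the second because $\langle kp,q'k'\rangle=k\langle p,q'\rangle k'$. It is associative, since both bracketings of a triple product equal
\[\big[q\langle p,q'\rangle\langle p',q''\rangle,\;p'',\;\alpha\odot\alpha'\odot\alpha''\big].\]

If $y$ is old, then $[q,p,\alpha]\mapsto\alpha(qp)$ is a bijection $E[y,c]\iso P_c(y,E)$, with inverse $p\mapsto[1_y,p,1]$. Likewise $E[c,y]\iso Q_c(E,y)$. Under these bijections the product restricts to the given products, actions, and pairings, and $1_y$ is a two-sided unit.

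It remains to supply units for the new objects. For new $w$ of type $B$, put
\[E(w,w)=E[w,w]\sqcup\calC(U_B,E),\]
and put $E(c,c')=E[c,c']$ in all other cases. An element $\kappa$ of the second summand multiplies by $\kappa n=(\kappa\odot1)(n)$ and $n\kappa=(1\odot\kappa)(n)$. The two rules agree when both apply. Associativity for triples involving such a $\kappa$ follows from naturality of the product, and the identity 2-cell of $U_B$ is a unit $1_w$. Finally, if $P_w$ is empty then so is $E[w,w]$.
\end{proof}

\section{Generic elements}
\label{sec:generic}

We can now say what it means to represent a distributor relative to a set of objects.

\begin{defn}
Let $M\maps A\hto B$, let $y\in X_A$, and let $S$ be a set of objects of $\sX$. An element $g\in M(y,w)$ is \textbf{right generic for $S$} if the functions
\begin{align}
L(w,z)&\longrightarrow(M\odot L)(y,z), & l&\mapsto gl,\label{eq:gen1}\\
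(M\rhd N)(x,y)&\longrightarrow N(x,w), & k&\mapsto\ev(kg)\label{eq:gen2}
\end{align}
are bijective for all $x,z\in S$ and all $L,N$ with the appropriate frames. \textbf{Left generic} elements of $M(w,y)$, for $y\in X_B$, are defined by the mirror image.
\end{defn}

It is essential that $w$ need not belong to $S$. Taking $L=U_B$ in~\eqref{eq:gen1}, we see that for $z\in S$ every element of $M(y,z)$ is uniquely of the form $ga$, where $a\maps w\to z$ is an arrow of $GB$.

Let $\sX_0$ be a graded category containing an object $o_A$ of each type $A$, called its \textbf{base point}, such that $\kappa\mapsto\kappa(1_{o_A})$ is a bijection $\calC(U_A,M)\iso M(o_A,o_A)$, and $M(o_A,o_B)$ is empty when $A\neq B$. For instance, we may take these to be the only objects, with product given by $\odot$. We will use the freedom to have further objects only in \S\ref{sec:shadows}.

\begin{prop}\label{prop:saturate}
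There is a graded category $\sX$, containing $\sX_0$ as a full subcategory, with the following properties.
\begin{enumerate}
\item For every 1-cell $M$, every object $y$ of the appropriate type, and every finite set $S$, some set $M(y,w)$ has an element which is right generic for $S$. The mirror image also holds.\label{s:gen}
\item For every $y\in X_A$ there are arrows $i\maps w\to o_A$ and $j\maps w\to y$ in $GA$ such that for all $K\maps A\hto A$, every element of $K(w,w)$ has the form $\kappa(1_w)$, and left multiplication by $i$ and by $j$ is injective on $K(o_A,o_A)$ and on $K(y,y)$, respectively.\label{s:cone}
\item Every $y\in X_A$ is a retract in $GA$ of an object $\hat y$, called its \textbf{double}, such that for every base point $o$ we have, naturally in $N$,\label{s:double}
\[N(o,\hat y)\iso N(o,y)\times\{0,1\}\qquad\text{and}\qquad N(\hat y,o)\iso N(y,o)\times\{0,1\}.\]
\end{enumerate}
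\end{prop}

\begin{proof}
Given $\sX_n$, form $\sX_{n+1}$ by adjoining all the following couples with Proposition~\ref{prop:adjoin}.

First, for each $M\maps A\hto B$ and each object $y$ of type $A$, take
\[P(x,N)=(M\rhd N)(x,y)\qquad\text{and}\qquad Q(L,z)=(M\odot L)(y,z).\]
The right action is the product of $\sX_n$. The left action is the product followed by the 2-cell $K\odot(M\rhd N)\to M\rhd(K\odot N)$ adjunct to $1\odot\ev$. The pairing is the product followed by
\[\ev\odot1\maps(M\rhd N)\odot M\odot L\to N\odot L.\]
The axioms for a couple follow from these definitions on taking adjuncts. Let $w$ be the new object, and let $g\in M(y,w)=(M\rhd M)(y,y)$ be the image of $1_y$ under the 2-cell $U_A\to M\rhd M$ adjunct to the identity. By the triangle identities for the adjunction $(-\odot M)\dashv(M\rhd-)$, the functions~\eqref{eq:gen1} and~\eqref{eq:gen2} are identities when $x$ and $z$ lie in $\sX_n$. Thus $g$ is right generic for all the objects of $\sX_n$. We also adjoin the mirror images of these couples.

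Second, for each $y$ of type $A$, take $P$ empty and $Q(L,z)=L(o_A,z)\sqcup L(y,z)$. Let $i$ and $j$ be the units in the two summands. Left multiplication by them gives the two coproduct inclusions, so the conditions in~\eqref{s:cone} hold.

Third, for each $y$ take $P(x,N)=N(x,y)\times\{0,1\}$ and $Q(L,z)=L(y,z)\times\{0,1\}$, with $\langle(n,s),(l,t)\rangle=nl$. Call the new object $\hat y$. The two copies of $(1_y,0)$ exhibit $y$ as a retract of it.

Let $\sX$ be the union of the $\sX_n$. Each $\sX_n$ is full in $\sX$, so the properties just verified persist. Every finite set of objects lies in some $\sX_n$, which gives~\eqref{s:gen}.
\end{proof}

\section{Embedding closed bicategories}
\label{sec:bicat}

Fix $\sX$ as in Proposition~\ref{prop:saturate}, and let $G\maps\calC\to\calDist$ be the associated lax functor.

\begin{thm}\label{thm:bicat}
The functor $G$ is strong, preserves homs of both kinds, and is locally full and faithful.
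\end{thm}

We prove the three assertions in turn.

\begin{prop}\label{prop:strong}
The map~\eqref{eq:comp} is bijective.
\end{prop}

\begin{proof}
If $g\in M(x,w)$ is right generic for $\{z\}$, then every element of $(M\odot N)(x,z)$ has the form $gl$ by~\eqref{eq:gen1}. This proves surjectivity.

Suppose that $mn=m'n'$, where $m\in M(x,y)$ and $m'\in M(x,y')$. Choose $g\in M(x,w)$ right generic for $\{y,y',z\}$, and write $m=ga$ and $m'=ga'$ for arrows $a\maps w\to y$ and $a'\maps w\to y'$. Then $g(an)=g(a'n')$, so $an=a'n'$ by~\eqref{eq:gen1}. In the coend we therefore have
\[(m,n)=(g,an)=(g,a'n')=(m',n').\qedhere\]
\end{proof}

\begin{prop}\label{prop:closed}
The map~\eqref{eq:hom} and its mirror image are bijective.
\end{prop}

\begin{proof}
Choose $g\in M(y,w)$ right generic for $\{x\}$. The composite of~\eqref{eq:hom} with evaluation at $g$ is the bijection~\eqref{eq:gen2}, so~\eqref{eq:hom} is injective.

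Now let $\phi\maps M(y,-)\to N(x,-)$ be natural, and let $k$ be the unique element with $\phi(g)=\ev(kg)$. We claim that $\phi(m)=\ev(km)$ for every $m\in M(y,z)$. Choose $g'\in M(y,w')$ right generic for $\{x,w,z\}$. Then
\[\phi(g')=\ev(k'g'),\qquad g=g'a,\qquad m=g'b\]
for some $k'\in(M\rhd N)(x,y)$ and some arrows $a\maps w'\to w$ and $b\maps w'\to z$. By naturality, $\phi(g)=\phi(g')a=\ev(k'g)$, so $k'=k$. By naturality again, $\phi(m)=\phi(g')b=\ev(km)$.

The mirror image of this argument uses left generic elements.
\end{proof}

\begin{prop}
Each function $\calC(M,N)\to\calDist(GM,GN)$ is bijective.
\end{prop}

\begin{proof}
Let $M,N\maps A\hto B$ and $K=M\rhd N$. By the last two propositions, the function in question is isomorphic to
\[\calC(U_A,K)\longrightarrow\calDist(U_{GA},GK).\]
An element of the right side is a family $c_y\in K(y,y)$ such that $c_xa=ac_y$ for every arrow $a\maps x\to y$ of $GA$. A 2-cell $\kappa\maps U_A\to K$ is sent to the family $\kappa(1_y)$.

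Given a family $c$, there is a unique $\kappa$ with $c_{o_A}=\kappa(1_{o_A})$. We must show that $c_y=\kappa(1_y)$ for every $y$. Take $w,i,j$ as in Proposition~\ref{prop:saturate}\eqref{s:cone}, and write $c_w=\kappa'(1_w)$. By naturality of the product,
\[jc_y=c_wj=\kappa'(j)=j\,\kappa'(1_y).\]
Cancelling $j$ gives $c_y=\kappa'(1_y)$. The same argument with $i$ gives $c_{o_A}=\kappa'(1_{o_A})$, so $\kappa'=\kappa$.
\end{proof}

This proves Theorem~\ref{thm:bicat}. The hypothesis of closedness is removed by Day's convolution~\cite{day}.

\begin{lem}\label{lem:day}
Every small bicategory $\calD$ admits a strong, locally full and faithful functor to a small closed bicategory $\calC$ which is the identity on objects and preserves all homs existing in $\calD$.
\end{lem}

\begin{proof}
The categories of presheaves on the $\calD(A,B)$ form a closed bicategory, whose composition is the extension of $\odot$ preserving colimits in each variable. The Yoneda embedding is strong and locally full and faithful. The hom of two representable presheaves is $K\mapsto\calD(K\odot M,N)$, which is represented by $M\rhd N$ whenever this exists, and similarly for $\lhd$. Let $\calC$ be the locally full sub-bicategory generated from the representables by finitely many applications of $\odot$, $\rhd$, and $\lhd$.
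\end{proof}

\begin{cor}
Every small monoidal category admits a full, faithful, strong monoidal functor to the category of distributors $A\hto A$ on some small category $A$, preserving all left and right internal homs that exist.\qed
\end{cor}

\section{Vertical arrows}
\label{sec:vertical}

We now prove Theorem~\ref{thm:main}. Regard the horizontal bicategory $\calD$ of $\bbD$ as contained in a small closed bicategory $\calC$, by Lemma~\ref{lem:day}, and let $\sX$ and $G$ be as above. The categories $GA$ need two adjustments. They have too few objects for the vertical arrows to act strictly, and too many for~\eqref{m:rep} to hold.

To solve the first problem, let the objects of $F^+A$ be the pairs $(x,f)$, where $f\maps A'\to A$ is a vertical arrow and $x\in X_{A'}$. A vertical arrow $h$ acts by $h(x,f)=(x,hf)$. For a 1-cell $M$ of $\bbD$, put
\[F^+M\big((x,f),(y,g)\big)=(f^*Mg^*)(x,y).\]

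Let $\alpha\maps M_1\odot\dots\odot M_n\to N$ be a 2-cell with frames $h,k$, where $n\geq0$, and let $\xi_i=(x_i,f_i)$ be objects of the appropriate types for $0\leq i\leq n$. Precompose $\alpha$ with the cartesian 2-cells into the $M_i$ (or with $U_{f_0}$ if $n=0$), and factor the result through the cartesian 2-cell into $N$. This gives a globular 2-cell
\[\alpha'\maps f_0^*M_1f_1^*\odot\dots\odot f_{n-1}^*M_nf_n^*\longrightarrow(hf_0)^*N(kf_n)^*,\]
and hence a function
\begin{equation}\label{eq:action}
F^+M_1(\xi_0,\xi_1)\times\dots\times F^+M_n(\xi_{n-1},\xi_n)\longrightarrow F^+N(h\xi_0,k\xi_n)
\end{equation}
sending $(m_1,\dots,m_n)$ to $\alpha'(m_1\cdots m_n)$. The empty product is $1_{x_0}$.

By uniqueness of factorization through cartesian 2-cells, the passage from $\alpha$ to $\alpha'$ preserves identities and composites of the form $\alpha\circ(\beta_1\odot\dots\odot\beta_n)$. Hence so does the passage to~\eqref{eq:action}. Applied to the unit constraints, this makes $F^+A$ a category with hom-sets $F^+U_A$, and makes $F^+M$ a distributor. Applied to $U_h$, it makes $h$ a functor. Since the unit constraints are natural, each~\eqref{eq:action} is natural in $\xi_0$ and $\xi_n$ and descends to the coend over the other variables. Thus $F^+\maps\bbD\to\Dist$ is a lax framed functor which preserves units. It preserves restrictions, because a composite of cartesian 2-cells is cartesian.

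The objects $(x,1)$ span a copy of $GA$ in $F^+A$. On these subcategories, and on globular 2-cells, $F^+$ agrees with $G$.

\begin{lem}\label{lem:dense}
The subcategory $GA$ is Cauchy dense in $F^+A$.
\end{lem}

\begin{proof}
The identity of $(x,f)$ is an element of $(f^*U_Af^*)(x,x)$. Since~\eqref{eq:bco} is invertible, it comes from an element of $({}_fA\odot A_f)(x,x)$. By Proposition~\ref{prop:strong}, that element is a product $mn$ with $m\in{}_fA(x,w)$ and $n\in A_f(w,x)$. By the definition of $F^+$, these are arrows $(x,f)\to(w,1)\to(x,f)$ whose composite is the identity.
\end{proof}

To solve the second problem, let $FA$ be the full subcategory of $F^+A$ on the pairs $(y,f)$ in which $y$ is a base point or a double. These subcategories are preserved by the vertical arrows, so $F^+$ restricts to a lax framed functor $F$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:dense} and Proposition~\ref{prop:saturate}\eqref{s:double}, the subcategory $FA$ is also Cauchy dense in $F^+A$. We therefore have equivalences
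\[\calDist(GA,GB)\simeq\calDist(F^+A,F^+B)\simeq\calDist(FA,FB)\]
respecting units, composites, and homs. Transporting $G$ across them gives a functor $\calC\to\calDist$ which extends the horizontal part of $F$, and which we also call $F$. By Theorem~\ref{thm:bicat} it is strong, preserves homs, and is locally full and faithful.

It follows that the framed functor $F$ is strong and satisfies~\eqref{m:hom}, and that it satisfies~\eqref{m:full} for globular 2-cells. The general case of~\eqref{m:full} follows because $F$ preserves restrictions. Property~\eqref{m:inj} holds because $(o_A,1_A)$ is an object of $FA$ only, and $Ff$ sends it to $(o_A,f)$.

For~\eqref{m:rep}, let $K\maps A\hto B$ be any 1-cell of $\calC$ with $FK\iso{}_h(FB)$. Write $o=(o_A,1)$. Using the Yoneda lemma for the last step, we have bijections
\begin{equation}\label{eq:rep}
\calC(K,N)\iso(K\rhd N)(o_A,o_A)\iso(FK\rhd FN)(o,o)\iso FN(o,ho),
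\end{equation}
natural in $N\in\calC(A,B)$. Let $ho=(y,g)$. Since $F$ is strong and preserves restrictions,
\[FN(o,ho)\iso\big(FN\odot F(B_g)\big)\big(o,(y,1)\big)\iso(N\odot B_g)(o_A,y).\]
If $y$ is a double, this functor of $N$ is a coproduct of two isomorphic functors. If $y$ is a base point other than $o_A$, it is empty. Neither is possible for the representable functor $\calC(K,-)$, whose colimit is a single point. So $y=o_A$, the arrow $g$ goes from $A$ to $B$, and $ho=(Fg)o$.

Now apply~\eqref{eq:rep} also to the 1-cell ${}_gB$ and the functor $Fg$. We obtain $\calC(K,-)\iso\calC({}_gB,-)$, and hence $K\iso{}_gB$.

Taking $K=M$ gives the first claim of~\eqref{m:rep}. For the second, take $K$ to be the hom formed in $\calC$. Being isomorphic to a 1-cell of $\calD$, it is also a hom in $\calD$. The claims about $(FB)_h$ follow by the mirror image of this argument.
\end{proof}

\section{Virtual equipments}
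\label{sec:virtual}

In several important examples, horizontal 1-cells cannot always be composed. This happens for categories enriched in a monoidal category without colimits, and for the modules between $\infty$-categories used in~\cite{rv}. These examples are covered by the following notions from~\cite{cs}.

In a \textbf{virtual double category} there is no operation $\odot$. Instead, the source of a 2-cell is a composable string $(M_1,\dots,M_n)$ with $n\geq0$, and 2-cells compose by substitution. A globular 2-cell $\vec M\to N$ \textbf{exhibits a composite} if, for all strings $\vec K$ and $\vec L$, every 2-cell with source $(\vec K,\vec M,\vec L)$ factors through it by a unique 2-cell with source $(\vec K,N,\vec L)$. A unit is a composite of an empty string. A \textbf{virtual equipment} is a virtual double category with all units and restrictions. Homs are defined as before, with $K$ replaced by an arbitrary string. Every framed bicategory is a virtual equipment.

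We need one fact from~\cite[\S7]{cs}: in a virtual equipment, the canonical 2-cell $({}_fB,M,D_g)\to f^*Mg^*$ exhibits a composite.

\begin{thm}\label{thm:virtual}
Every small virtual equipment $\bbD$ admits a functor $F\maps\bbD\to\Dist$ of virtual double categories which preserves units, restrictions, and all composites that exist, and which has properties \eqref{m:inj}--\eqref{m:rep} of Theorem~\ref{thm:main}. In~\eqref{m:full}, the source may be any string.
\end{thm}

\begin{proof}
We first construct a substitute for the horizontal bicategory. Let $\calS(A,B)$ be the category whose objects are the strings from $A$ to $B$. A morphism $\vec K\to(N_1,\dots,N_m)$ is a division of $\vec K$ into $m$ consecutive, possibly empty, pieces, with a globular 2-cell from the $i$th piece to $N_i$ for each $i$. Concatenation makes $\calS$ a strict 2-category.

Let $\Sigma$ consist of the morphisms all of whose 2-cells exhibit composites. It contains the identities and is closed under concatenation. Localization at classes containing the identities commutes with finite products, so the categories $\calD(A,B)=\calS(A,B)[\Sigma^{-1}]$ again form a strict 2-category.

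If $N$ is a single 1-cell, then the presheaf $\calS(-,N)$ inverts $\Sigma$, by the definition of composites. The presheaves on $\calD(A,B)$ form the full subcategory of presheaves on $\calS(A,B)$ which invert $\Sigma$. Hence the Yoneda lemma gives $\calD(\vec K,N)\iso\calS(\vec K,N)$.

Thus the globular 2-cells $(M_1,\dots,M_n)\to N$ of $\bbD$ are exactly the 2-cells $M_1\odot\dots\odot M_n\to N$ of $\calD$, compatibly with substitution. In particular, homs in $\bbD$ are homs in $\calD$. The 2-cells exhibiting composites, including units, are invertible in $\calD$. By the fact quoted above, so is~\eqref{eq:bco}.

Now embed $\calD$ in $\calC$ by Lemma~\ref{lem:day} and repeat \S\ref{sec:vertical}. The definition of~\eqref{eq:action} used only restrictions and substitution. The role of the unit constraints is played by the 2-cells $(U_A,M)\to M$ and $(M,U_B)\to M$ given by the universal property of units, and their naturality follows from the uniqueness in that property. The remaining arguments used only the properties of $\calD$ just listed.
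\end{proof}

\section{The transfer principle}
\label{sec:transfer}

We now specify the statements to which the embedding applies.

\begin{defn}
Fix finitely many variables standing for objects, and for vertical arrows and horizontal 1-cells between those objects. A \textbf{condition} on them is built from the following assertions using the Boolean connectives, together with universal and existential quantifiers over 2-cells with a prescribed boundary.
\begin{enumerate}
\item[(a)] Two composites of vertical arrows are equal, or two composites of 2-cells are equal.
\item[(b)] A 2-cell is cartesian, or exhibits a composite, or exhibits a hom.
\item[(c)] A 1-cell is isomorphic to ${}_gB$ for some $g$; or a hom of two 1-cells exists and is isomorphic to ${}_gB$ for some $g$; or either of these with $B_g$ in place of ${}_gB$.
\end{enumerate}
A \textbf{universal statement} asserts that some condition holds for all values of the variables.
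\end{defn}

Units, restrictions, composites, and homs can be mentioned by assigning them variables and using~(b). Thus there are conditions saying that a 2-cell is invertible, that two 1-cells form a dual pair, that an arrow is fully faithful or dense, and that a square is exact. There are also conditions saying that a given adjoint, weighted limit or colimit, or pointwise Kan extension exists, or is preserved by a given arrow. Any of these may occur as a hypothesis or a conclusion, and may be negated.

\begin{thm}\label{thm:transfer}
A universal statement is true in $\Dist$ if and only if it is true in every virtual equipment.
\end{thm}

\begin{proof}
One direction holds because $\Dist$ is a virtual equipment. For the other, suppose that a condition fails for some values of the variables in a virtual equipment $\bbD$. If we treat strings of 1-cells and of 2-cells as additional sorts, then the condition and the axioms of a virtual equipment are first-order. By the L\"owenheim--Skolem theorem, applied in a larger universe if necessary, we may therefore assume that $\bbD$ is small.

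Let $F$ be as in Theorem~\ref{thm:virtual}. It preserves and reflects assertions of kind~(a), by~\eqref{m:inj} and~\eqref{m:full}. It preserves those of kind~(b). It also reflects them, since the universal properties in $\bbD$ concern sets of 2-cells which~\eqref{m:full} identifies with the corresponding sets in $\Dist$. It preserves assertions of kind~(c), and reflects them by~\eqref{m:rep}. Finally,~\eqref{m:full} identifies the ranges of the quantifiers. By induction on its construction, the condition fails in $\Dist$ for the images of the given values.
\end{proof}

The theorem applies to categories enriched in any monoidal category and to internal categories in any category with pullbacks~\cite{cs}. It applies to the mixtures of the two constructed in~\cite{shulman}, and to the framed bicategory of parametrized spectra. It also applies to the $\infty$-categories in any $\infty$-cosmos, by~\cite[Ch.~8--9]{rv}.

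\begin{egs}
The following are universal statements.
\begin{itemize}
\item If $j$ is fully faithful and $jk$ is dense, then $j$ and $k$ are dense.
\item If $j$ is fully faithful and has a left adjoint, and the $J$-weighted limit of $jd$ exists, then so does the $J$-weighted limit of $d$.
\item If the canonical 2-cell $M\odot(M\rhd U)\to M\rhd M$ is defined and invertible, then $M$ and $M\rhd U$ form a dual pair.
\end{itemize}
These particular statements have known proofs beyond ordinary categories; see~\cite{kelly} for the enriched versions of the first two and~\cite[\S16.4]{pht} for the third. Theorem~\ref{thm:transfer} says that for any statement of this form the ordinary proof is already sufficient. That proof may use elements, comma categories, presheaf categories, or the axiom of choice, since only the \emph{statement} is restricted.
\end{egs}

We can also apply the embedding to the monoidal fibrations of~\cite{shulman}.

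\begin{cor}\label{cor:monfib}
Let $\Phi\maps\sA\to\sB$ be a small frameable monoidal bifibration. There are a presheaf category $\sV$, a functor $F\maps\sB\to\mathbf{Cat}$, and full and faithful functors $\sA_B\to\sV^{FB}$ under which $f^*$ becomes restriction along $Ff$ and $f_!$ becomes left Kan extension. If $f^*$ has a right adjoint $f_*$, then it becomes right Kan extension.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to the framed bicategory $\mathbb{F}\mathbf{r}(\Phi)$ of~\cite[\S14]{shulman}. Its vertical category is $\sB$, and its category of 1-cells $1\hto B$ is equivalent to $\sA_B$. For $f\maps A\to B$ we have
\[f^*M\iso M\odot B_f,\qquad f_!M\iso M\odot{}_fB,\qquad f_*M\iso B_f\rhd M.\]
Let $\sV$ be the category of presheaves on $F1$, so that $\calDist(F1,FB)=\sV^{FB}$. In $\Dist$, these are the usual formulas for restriction and the two Kan extensions.
\end{proof}

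For example, $\Phi$ may be any small part of the homotopy theory of parametrized spectra which is closed under products of base spaces, smash products, internal homs, and base change.

\section{Shadows}
\label{sec:shadows}

One of the motivations of~\cite{shulman} was Ponto's theory of traces~\cite{ponto}, which requires some additional structure. A \textbf{shadow} on a bicategory $\calD$, with values in a locally small category $\mathbf T$, consists of functors $\sh{-}\maps\calD(A,A)\to\mathbf T$ and natural isomorphisms $\theta_{M,N}\maps\sh{M\odot N}\to\sh{N\odot M}$ such that
\begin{equation}\label{eq:shadow}
\theta_{N,P\odot M}\circ\theta_{M,N\odot P}=\theta_{M\odot N,P}\qquad\text{and}\qquad\theta_{U,M}=\theta_{M,U}=1;
\end{equation}
see~\cite{ps}. By a \textbf{cyclic composite} from $M$ to $N$ we mean a formal composite $\sh M\to\sh N$ of maps $\theta$ and maps $\sh\alpha$, where $\alpha$ is a 2-cell. Bicategorical traces are defined as cyclic composites. The bicategory $\calDist$ has the shadow $\sh M=\int^xM(x,x)$, with values in $\Set$.

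\begin{thm}\label{thm:shadow}
In Theorem~\ref{thm:main}, we can choose $F$ so that two cyclic composites in $\calD$ which are equal for the shadow $\sh{F(-)}$ are equal for every shadow on $\calD$.
\end{thm}

\begin{proof}
Let $\sX_0$ consist of the base points and one object $\ell_M$ for each $M\maps A\hto A$ in $\calD$, with
\[N(\ell_M,\ell_M)=\coprod_{n\geq0}\calC(M^{\odot n},N).\]
The product is given by $\odot$, and there are no elements between distinct objects. Let $e_M\in M(\ell_M,\ell_M)$ be the identity 2-cell in the summand $n=1$. By Cauchy density, we may compute $\sh{F(-)}$ using $G$ in place of $F$. Then $\theta$ sends the class of $mn$ to the class of $nm$.

Fix $M$ and a shadow on $\calD$ with values in $\mathbf T$. Then $S(N)=\mathbf T(\sh M,\sh N)$ is a shadow with values in $\Set$. It extends by colimits to presheaves, and hence to $\calC$, because convolution preserves colimits in each variable. Let $S_+=S\sqcup\{*\}$. We will construct natural functions $t\maps N(x,x)\to S_+(N)$ satisfying
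\begin{equation}\label{eq:trace}
t(nm)=\theta\,t(mn)\qquad\text{for all }m\in K(x,y),\ n\in L(y,x).
\end{equation}

On $\sX_0$, send an element $\alpha\maps M\to N$ of the summand $n=1$ at $\ell_M$ to $S(\alpha)(1_{\sh M})$, and send everything else to $*$. Then~\eqref{eq:trace} follows from naturality of $\theta$ and the second axiom in~\eqref{eq:shadow}.

To extend $t$ along the construction of Proposition~\ref{prop:adjoin}, send the summands $\calC(U_B,E)$ to $*$ and put
\[t[q,p,\alpha]=S_+(\alpha)\,\theta\,t\langle p,q\rangle.\]
This respects the first defining relation by naturality. It respects the second by~\eqref{eq:shadow} and by~\eqref{eq:trace} for the elements $k$ and $\langle p,q\rangle$. It agrees with the old $t$ on old objects. Equation~\eqref{eq:trace} for $[q,p,\alpha]$ and $[q',p',\alpha']$ reduces, by~\eqref{eq:shadow}, to the same equation for $\langle p,q'\rangle$ and $\langle p',q\rangle$. If one factor lies in a summand $\calC(U_B,E)$, it again follows from naturality and the second axiom. Thus $t$ extends to all of $\sX$.

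By~\eqref{eq:trace}, the functions $t$ descend to natural maps $\sh{GN}\to S_+(N)$ which commute with $\theta$, and hence with every cyclic composite $\phi$. If $\phi$ starts at $M$, then $t(\phi[e_M])=\phi(1_{\sh M})$ is the value of $\phi$ in $\mathbf T$. This value is therefore determined by the element $\phi[e_M]$.
\end{proof}

\section{Rings and bimodules}
\label{sec:rings}

When the hom-categories of a bicategory are abelian, we would like an embedding which is exact. The natural target is then the bicategory $\calMod$ of unital rings and bimodules.

\begin{defn}
A bicategory is \textbf{abelian} if its hom-categories are abelian and $\odot$ is additive and right exact in each variable. A 1-cell $P$ is \textbf{flat} if $P\odot-$ is exact. There are \textbf{enough flats} if every 1-cell is a quotient of a flat one.
\end{defn}

\begin{thm}\label{thm:rings}
Every small abelian bicategory $\calD$ with enough flats admits a strong functor $F\maps\calD\to\calMod$ which is locally full, faithful, and exact.
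\end{thm}

With one object, this applies to any small abelian monoidal category whose tensor product is exact in each variable. It also applies, for example, to the coherent sheaves on a quasi-projective variety.

We split the proof into two lemmas. A \textbf{representation} of $\calD$ consists of abelian categories $\sM_B$ and a coherently associative and unital action
\[\sM_B\times\calD(B,C)\to\sM_C,\qquad(X,M)\mapsto X\cdot M,\]
which is additive and right exact in each variable. An object $X$ is \textbf{flat} if $X\cdot-$ is exact. The representation is \textbf{outer} if every natural transformation $-\cdot M\to-\cdot N$ is induced by a unique 2-cell $M\to N$.

\begin{lem}
There is a small outer representation in which every object is a quotient of a flat one.
\end{lem}

\begin{proof}
An object $X$ of $\sM_B$ consists of 1-cells $X^0_A,X^1_A\maps A\hto B$ for every object $A$, and 2-cells
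\[\phi_c\maps c\odot X^0_A\to X^1_{A'}\]
for every flat $c\maps A'\hto A$. We require that all but finitely many of these 1-cells and 2-cells be zero. Morphisms are families of 2-cells commuting with the $\phi_c$. Kernels, cokernels, and the action are computed componentwise, so this is a representation.

Given $X$, choose epimorphisms $P^i_A\to X^i_A$ from flat 1-cells, almost all zero. For each $c\maps A'\hto A$ with $\phi_c\neq0$, add a summand $c\odot P^0_A$ to $P^1_{A'}$. Take the inclusions of these summands as the only nonzero structure maps. The resulting object maps onto $X$. It is flat because composites and finite sums of flat 1-cells are flat.

Now let $\alpha\maps-\cdot M\to-\cdot N$ be natural, where $M,N\maps B\hto C$. For $Y\maps A\hto B$, let $Y[i]$ be the object whose only nonzero component is $Y$, in degree $i$. On it, $\alpha$ is a 2-cell $\alpha^i_Y\maps Y\odot M\to Y\odot N$, natural in $Y$. Naturality along the evident maps $X^1_A[1]\to X$ and $X\to X^0_A[0]$ shows that every component of $\alpha_X$ is given by $\alpha^0$ or $\alpha^1$, according to its degree.

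Put $f=\alpha^0_{U_B}\maps M\to N$. For flat $c\maps A\hto B$, consider the object with $X^0_B=U_B$, $X^1_A=c$, $\phi_c=1$, and all else zero. Since $\alpha_X$ commutes with the structure maps, $\alpha^1_c=c\odot f$. Every $Y$ is a quotient of some such $c$, so $\alpha^1_Y=Y\odot f$. Finally, the object with $X^0_A=X^1_A=Y$ and $\phi_{U_A}=1$ shows that $\alpha^0_Y=\alpha^1_Y$. Hence $\alpha$ is induced by $f$, which is unique because it is a component of $\alpha$.
\end{proof}

\begin{lem}\label{lem:generator}
There is an outer representation in which each category has a flat projective object $\Gamma_B$ of which every object is a quotient.
\end{lem}

\begin{proof}
Let $\sM$ be as in the previous lemma. The category $\Pro(\sM_B)$ is the opposite of a Grothendieck category. Thus it is abelian, has exact cofiltered limits and enough projectives, and contains $\sM_B$ as a full exact subcategory (see~\cite{ks}). The action extends to pro-objects levelwise and remains right exact in each variable.

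Every projective pro-object $P$ is flat. Indeed, any map from $P$ to an object of $\sM_B$ lifts to a flat object of $\sM_B$. The maps from $P$ to flat objects therefore form an initial, cofiltered subcategory of $P/\sM_B$. So $P$ is a cofiltered limit of flat objects of $\sM_B$, and such limits are exact.

By a countable iteration, choose small full exact abelian subcategories $\sM'_B\subseteq\Pro(\sM_B)$ which contain $\sM_B$, are closed under the action, and contain an epimorphism from a projective pro-object onto each of their objects. This representation is still outer. For if $X=\lim X_i$ with $X_i\in\sM_B$, then $X\cdot N=\lim(X_i\cdot N)$, so a natural transformation is determined by its restriction to $\sM_B$.

Let $\sP_B\subseteq\sM'_B$ consist of the projective pro-objects. Then $\sM'_B$ is equivalent to the category of finitely presented additive presheaves on $\sP_B$, and its inclusion in the category of all additive presheaves is exact. The action extends by filtered colimits to all additive presheaves, and the extension preserves colimits in the first variable. Let $\kappa$ be an infinite cardinal bounding the total number of morphisms in the $\sM'_B$, and put
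\[\Gamma_B=\bigoplus_{P\in\sP_B}P^{\oplus\kappa}.\]
This is projective, and it is flat because direct sums are exact.

The quotients of $\Gamma_B$ are exactly the presheaves with at most $\kappa$ elements. They form an exact abelian subcategory $\sM''_B$ containing $\sM'_B$. These subcategories are closed under the action, since $\Gamma_B\cdot M$ is a sum of $\kappa$ objects of $\sM'_C$. For $X\in\sM''_B$, the maps $P\cdot M\to X\cdot M$ induced by maps $P\to X$ with $P\in\sP_B$ are jointly epimorphic. Hence $\sM''$ is outer as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rings}]
Take the representation of Lemma~\ref{lem:generator}. Let $FB$ be the endomorphism ring of $\Gamma_B$. Since every object has a presentation $\Gamma_B\to\Gamma_B\to X\to0$, the exact functor $\Hom(\Gamma_B,-)$ to right $FB$-modules is full and faithful. For $M\maps B\hto C$, define the $(FB,FC)$-bimodule
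\[FM=\Hom(\Gamma_C,\Gamma_B\cdot M).\]
This is exact in $M$, because $\Gamma_B$ is flat and $\Gamma_C$ is projective. Consider the natural map
\begin{equation}\label{eq:watts}
\Hom(\Gamma_B,X)\otimes_{FB}FM\longrightarrow\Hom(\Gamma_C,X\cdot M),\qquad u\otimes m\mapsto(u\cdot M)\circ m.
\end{equation}
It is invertible for $X=\Gamma_B$ and both sides are right exact in $X$, so it is always invertible. Taking $X=\Gamma_A\cdot L$ gives $FL\otimes_{FB}FM\iso F(L\odot M)$. We also have $F(U_B)\iso FB$, and the coherence axioms follow from those of the action. Thus $F$ is strong.

By~\eqref{eq:watts}, bimodule maps $FM\to FN$ correspond to maps of $FC$-modules $\Hom(\Gamma_C,X\cdot M)\to\Hom(\Gamma_C,X\cdot N)$ natural in $X$. These correspond to natural transformations $-\cdot M\to-\cdot N$, and hence to 2-cells $M\to N$.
\end{proof}

Unlike Theorem~\ref{thm:main}, this theorem has a hypothesis besides smallness, and it cannot be omitted.

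\begin{eg}
Suppose that $Z,X,T,Y$ are composable bimodules with $Z\odot X$, $X\odot T$, and $T\odot Y$ all zero. Resolve $Z$ as a right module and $T$ as a left module, and tensor both resolutions with $X$. In total degree one, the two spectral sequences of this double complex give a natural isomorphism
\[Z\odot\Tor_1(X,T)\iso\Tor_1(Z,X)\odot T.\]
Hence $Z\odot\Tor_1(X,T)\odot Y=0$. If $0\to S\to P\to T\to0$ is exact, then the kernel $K$ of $X\odot S\to X\odot P$ is a quotient of $\Tor_1(X,T)$. Therefore $Z\odot K\odot Y=0$.

We now give an abelian bicategory in which this fails. Let $\Vect$ denote finite-dimensional vector spaces over a field $k$, and let $\sA$ be the category of representations of the quiver $\bullet\to\bullet$ in $\Vect$. It has an exact sequence $0\to S\to P\to T\to0$ in which $S$ and $P$ are the indecomposable projectives. A right exact linear functor on $\sA$ is determined by the image of $S\to P$, which can be any arrow. Let $e\maps\sA\to\sA$ correspond to $P\to T$, and let $\omega\maps\sA\to\Vect$ correspond to $k\to0$. Then $eT=0$ and $\omega e=0$.

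Let $\calD$ have objects $0,\dots,4$, with $\calD(2,3)=\calD(1,3)=\sA$. Put $\calD(i,j)=\Vect$ if $i=j$ or $(i,j)$ is one of $(0,1)$, $(1,2)$, $(3,4)$, $(0,3)$, $(1,4)$, $(0,4)$, and let the other hom-categories be zero. Composition is the tensor product over $k$, after applying $e$ in the case $1\hto2\hto3$, and after applying $\omega$ in the cases $0\hto1\hto3$ and $1\hto3\hto4$. Since $\omega e=0$, the only nonzero triple composite through four distinct objects is $0\hto1\hto3\hto4$, so the constraints of $\Vect$ make $\calD$ an abelian bicategory.

Take $Z\maps0\hto1$, $X\maps1\hto2$, and $Y\maps3\hto4$ to be $k$, and take $S,P,T$ in $\calD(2,3)$. The three required composites vanish, but $K=\ker(P\to T)=S$, so $Z\odot K\odot Y=\omega S\neq0$. Thus no strong functor $\calD\to\calMod$ is locally faithful and exact. The product of all the hom-categories, under matrix multiplication, is a monoidal category with the same defect.
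\end{eg}

\appendix

\section{Other embedding theorems}
\label{sec:other}

The bicategorical Yoneda lemma lets any small bicategory act faithfully on categories, and so represents it in $\calDist$. This is enough to check equations between given 2-cells. However, the representation is generally not locally full. Since it makes every 1-cell dualizable on one side, it generally does not preserve homs either, so it cannot be used to transfer statements about limits.

Day's convolution~\cite{day} is full and preserves homs, but its target is built from the given bicategory. The same dependence occurs in Myers's theorem~\cite{myers}, which embeds a virtual equipment into the categories enriched in that same virtual equipment. His embedding is full on vertical arrows, which ours cannot be. But it does not reduce any question to ordinary categories.

The nearest precedent for our method is order-theoretic. Andr\'eka and Mikul\'as~\cite{am} represented residuated semigroups by binary relations, and deduced the completeness of the Lambek calculus for relational semantics. The idea of adding witnesses for products and residuals step by step is theirs. In our setting one must also control equality of elements in coends and naturality in ends, and obtain fullness. Conditions~\eqref{eq:gen1} and~\eqref{eq:gen2} and Proposition~\ref{prop:saturate}\eqref{s:cone} are designed for this. Our couples are a graded form of Isbell's~\cite{isbell}, and the 2-category of strings in \S\ref{sec:virtual} is the usual one from the theory of multicategories~\cite{hermida}.

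On the additive side, Hai~\cite{hai} constructed monoidal embeddings of abelian monoidal categories into bimodules under additional hypotheses. Those embeddings are faithful, but are not asserted to be full. Albert, Dubut, and Goubault~\cite{adg} prove embedding theorems for a class of abelian framed bicategories. Full realizations of tensor categories by bimodules are familiar in operator algebras; see for instance~\cite{hy}. The use of a large projective object in \S\ref{sec:rings} follows Mitchell~\cite{mitchell}. Fullness comes from first passing to an outer representation.

\section{Epilogue: what does not transfer}
\label{sec:epilogue}

Ordinary categories do have special properties, and it is useful to see where they lie.

First, the transfer principle cannot allow unrestricted existential quantifiers over vertical arrows. In $\Dist$, if there is a 2-cell $U_A\to M\odot N$ with $M\maps A\hto B$, then $A$ is empty or $B$ is not, so there is a functor $A\to B$. The same statement is false in the framed bicategory $\Mod$ of rings and bimodules, because the ring of $2\times2$ matrices over a field is Morita equivalent to that field but has no homomorphism to it. In particular, $F$ cannot always be full on vertical arrows.

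Second, $F$ cannot always preserve coproducts in the hom-categories. If the codiagonal $M\sqcup M\to M$ of a distributor is invertible, then $M$ is empty, whereas for relations it is always invertible.

Third, $F$ cannot always preserve an external monoidal structure. The unit object of $\calDist(1,1)=\Set$ is terminal, while that of $\calMod(\mathbb Z,\mathbb Z)$ is not. Thus a universal statement may treat $A\otimes B$ as an object, but cannot say that it is a tensor product.

Fourth, smallness is needed in Theorem~\ref{thm:main}, although not in Theorem~\ref{thm:transfer}. Each hom-category of $\calDist$ has a faithful functor to $\Set$, whereas the monoidal homotopy category of pointed CW complexes has none~\cite{freyd}.

The third obstruction disappears if we allow the target to be enriched. We do not know whether every small symmetric monoidal framed bicategory embeds, compatibly with its monoidal structure, into categories and distributors enriched in some closed symmetric monoidal category. A positive answer would give a similar transfer principle for functors of several variables, with enriched categories in the role played here by ordinary ones.

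\end{document}
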